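\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[Drift of two-dimensional lamplighter groups]{A short proof of the law of
large numbers for the drift of two-dimensional lamplighter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erschler and Zheng showed that a centered random walk with finite
$(2+\epsilon)$-moment on the lamplighter group over $\Z^{2}$ is almost surely
at distance $(c+o(1))n/\log n$ from the origin after $n$ steps. We give a short
proof of this theorem, in which a random covering argument takes the place of
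surgery on travelling salesman paths. The proof needs only a finite second
moment, and it applies to every finite lamp group and every finite generating
set.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the almost sure rate at which a random walk on a wreath
product over $\Z^{2}$ moves away from its starting point. Our aim is to deduce
this rate, by elementary arguments, from the classical strong law for the range
of a planar random walk.

Let $F$ be a non-trivial finite group and let
$G=\Z^{2}\wr F=(\oplus_{\Z^{2}}F)\rtimes\Z^{2}$. Elements of $\oplus_{\Z^{2}}F$
are called \emph{configurations}. We regard both factors as subgroups of $G$.
Thus each $g\in G$ is uniquely a product $f\bar{g}$ of a configuration $f$ and a
position $\bar{g}\in\Z^{2}$, and $xfx^{-1}$ is the translate of $f$ by
$x\in\Z^{2}$. Fix a finite generating set $S$ of $G$ and write $l_{S}$ for the
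word length. The $\mu$-random walk is $X_{n}=g_{1}\cdots g_{n}$, where the
$g_{i}$ are independent with law $\mu$. The measure $\mu$ is
\emph{non-degenerate} if the semigroup generated by its support is $G$. It has
\emph{finite $p$-moment} if $\E[l_{S}(g_{1})^{p}]<\infty$. It is
\emph{centered} if it has finite first moment and $\E[\bar{g}_{1}]=0$; since $F$
is finite, the last condition says that every homomorphism $G\to\mathbb{R}$ has
mean zero.

Since the work of Kaimanovich and Vershik \cite{KV}, wreath products have been a
basic source of examples for random walks on groups. In particular, they give
drift functions strictly between $\sqrt{n}$ and $n$, see Erschler
\cite{Erschler}. For recent limit theorems in a regime of linear drift, see
Chaudkhari, Gorski and Silva \cite{CGS}. Over $\Z^{2}$ the drift is sublinear,
and Erschler and Zheng \cite[Theorem 1.1]{EZ} discovered that it nevertheless
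obeys a law of large numbers: if $F=\Z/2\Z$ and $\mu$ is centered,
non-degenerate and of finite $(2+\epsilon)$-moment, then
$l_{S}(X_{n})/(n/\log n)$ tends almost surely to a positive constant. We prove
their theorem in the following form.

\begin{theorem}\label{main}
Let $F$ be a non-trivial finite group and $S$ a finite generating set of
$G=\Z^{2}\wr F$. There is a constant $\alpha=\alpha(F,S)\in(0,\infty)$ such
that for every centered non-degenerate probability measure $\mu$ on $G$ with
finite second moment,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\frac{l_{S}(X_{n})}{n/\log n}=2\pi\alpha\sqrt{\det\Sigma}
\quad\mbox{a.s.,}
\end{equation}
where $\Sigma$ is the covariance matrix of $\bar{X}_{1}$.
\end{theorem}

The limit is positive, because non-degeneracy makes $\Sigma$ invertible. The
statement is somewhat stronger than the one in \cite{EZ}. The moment assumption
is weaker and the dependence of the limit on $\mu$ is explicit. Also, the
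extension to other finite lamp groups indicated in \cite[Section 4]{EZ} requires
a ``complete'' generating set, for which paths can be reversed, while here $S$
is arbitrary.

\subsection*{Plan of the proof of Theorem \ref{main}}

Apart from textbook probability we use two results. The first, which is also the
starting point of \cite{EZ}, is due to Dvoretzky and Erd\H{o}s \cite{DE} for
simple random walk and to Jain and Pruitt \cite{JP70,JP72} in general. Suppose
that the steps of a random walk $(\bar{X}_{n})$ on $\Z^{2}$ have full support,
mean zero and finite covariance matrix $\Sigma$. Then its range
$R_{n}=\{\bar{X}_{1},\ldots,\bar{X}_{n}\}$ satisfies
\begin{equation}\label{eq:range}
|R_{n}|\sim\E|R_{n}|\sim2\pi\sqrt{\det\Sigma}\,\frac{n}{\log n}\quad\mbox{a.s.}
\end{equation}
The second is the bounded differences inequality \cite{McD}. If a function
$\lambda$ of $N$ independent random variables changes by at most $D$ when one of
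them is changed, then
\begin{equation}\label{eq:mcd}
\PP\left(|\lambda-\E\lambda|\ge s\right)\le2\exp\left(-2s^{2}/(ND^{2})\right)
\quad\mbox{for all }s>0.
\end{equation}

As in \cite{EZ}, we divide $\Z^{2}$ into boxes and bound the word length from
above by treating the boxes one after another, an idea that goes back to
Beardwood, Halton and Hammersley \cite{BHH}. The proof then differs from that of
\cite{EZ} at three points.

The main point is the lower bound. In \cite{EZ} a geodesic is cut along the
boxes, and the pieces in each box are uncrossed and joined into one path. We
never look at a geodesic. Let $\alpha$ be the asymptotic cost per site of a
uniform configuration on a large square. If some union of large boxes had a
smaller cost per site, we could scatter translates of it over a much larger
square, fill the gaps with boxes, and write a uniform configuration on that
square too cheaply (Lemma \ref{covering}). The principle that subadditivity
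alone forces the same limit on all F{\o}lner sets is that of the Ornstein--Weiss
lemma \cite{OW,LW}, and coverings by random translates are familiar from Rogers
\cite{Rogers} and Lindenstrauss \cite{Lin}. The inequality we need is proved
directly. We pass from means to almost sure statements by (\ref{eq:mcd});
martingale inequalities were applied to travelling salesman tours by Rhee and
Talagrand \cite{RT}.

Secondly, our boxes have a fixed size, and a single estimate (Lemma
\ref{sausage}) controls the boundary of the range, the long jumps, and the lamps
switched far from the walker. It rests on the independence of past and future,
which is used for the boundary of the range by Okada \cite{Okada} and by
Deligiannidis, Gou\"{e}zel and Kosloff \cite{DGK}. The boundary asymptotics of
\cite{DGK} and the Bartholdi--Platzman bound \cite{BP}, both used in \cite{EZ},
are not needed.

Thirdly, we borrow from \cite{EZ} the splitting of $\mu$ into a step that
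randomizes the current lamp and a remainder, but we observe the walk only at the
randomizing steps. For the resulting walk the lamps on the range are exactly
independent and uniform. This avoids Flatto's theorem on the multiple range
\cite{Flatto}, from which the $(2+\epsilon)$-moment assumption in \cite{EZ}
comes. Such walks are treated in Section \ref{sec:ws}, and the reduction to them
is in Section \ref{sec:general}.

\section{Proof of Theorem \ref{main} for walk-switch measures}\label{sec:ws}

For a finite set $A\subset\Z^{2}$, let $F^{A}$ be the finite group of
configurations supported in $A$. Let $\eta$ be the uniform measure on
$F^{\{0\}}$. By a \emph{walk-switch measure} we mean a measure $\nu*\eta$, where
$\nu$ is a centered probability measure with finite second moment whose support
is all of $G$. In this section $\mu$ is of this form, and we write
\[
X_{n}=w_{1}u_{1}\cdots w_{n}u_{n}=\Phi_{n}\bar{X}_{n},
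\]
where the $w_{k}$ have law $\nu$, the $u_{k}$ have law $\eta$, all of them are
independent, and $\Phi_{n}$ is a configuration.

We denote by $\|\cdot\|$ the $\ell^{1}$-norm on $\Z^{2}$, and connectedness
refers to the nearest neighbor graph. Put $Q_{L}=\{0,\ldots,L-1\}^{2}$. For
$x\in L\Z^{2}$, the set $x+Q_{L}$ is the \emph{$L$-box} with \emph{corner} $x$.
An \emph{$L$-cluster} is a finite connected union of $L$-boxes that contains $0$.

\subsection{Enlarging the range to a cluster}

Let $\tau_{y}=\min\{j\ge0:\bar{X}_{j}=y\}$. A crude bound on the tail of this
hitting time will be enough.

\begin{lemma}\label{hitting}
There is a constant $C_{0}$ such that $\PP(\tau_{y}\ge m)\le C_{0}\|y\|/\log m$
for all $y\in\Z^{2}$ and all integers $m\ge2$.
\end{lemma}

\begin{proof}
Counting each site at its last visit gives $\E|R_{m}|\ge m\PP(0\notin R_{m})$.
For a unit vector $v$, conditioning on the first step gives
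$\PP(0\notin R_{m})\ge\PP(\bar{X}_{1}=-v)\PP(\tau_{v}\ge m)$. Hence by
(\ref{eq:range}) there is $C_{1}\ge1$ with $\PP(\tau_{v}\ge s)\le C_{1}/\log s$
for all real $s>1$.

Let $r=\|y\|\ge1$, and wait until the walk has visited in order the vertices of
a shortest lattice path from $0$ to $y$. By the strong Markov property this
takes $r$ stages, each distributed as some $\tau_{v}$. If $\tau_{y}\ge m$, then
some stage lasts at least $m/r$. For $r\le\sqrt{m}$ we get
$\PP(\tau_{y}\ge m)\le rC_{1}/\log\sqrt{m}$, which is the claim with
$C_{0}=2C_{1}$. For $r>\sqrt{m}$ and for $y=0$ the claim is trivial.
\end{proof}

For each $g=f\bar{g}\in G$, fix a shortest word representing $g$ in the standard
generators, which are the unit vectors $\pm e_{1},\pm e_{2}$ and the elements of
$F^{\{0\}}$. Let $K(g)\subset\Z^{2}$ be the set of positions of its prefixes.
This set is connected, it contains $0$, $\bar{g}$ and the support of $f$, and
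$|K(g)|=O(1+l_{S}(g))$. Given $L$, let $A_{n}$ be the union of the $L$-boxes
that meet
\[
\bigcup_{k=1}^{n}\left(\bar{X}_{k-1}+K(w_{k})\right).
\]
Then $A_{n}$ is an $L$-cluster, it is determined by $w_{1},\ldots,w_{n}$, and it
contains both $R_{n}$ and the support of $\Phi_{n}$.

\begin{lemma}\label{sausage}
For each fixed $L$ we have $|A_{n}\setminus R_{n}|=o(n/\log n)$, almost surely
and in expectation.
\end{lemma}

\begin{proof}
Put $K_{k}=K(w_{k})+\{-L,\ldots,L\}^{2}$, so that the sets
$\bar{X}_{k-1}+K_{k}$ with $k\le n$ cover $A_{n}$. The sizes $V_{k}=|K_{k}|$ are
i.i.d. and $\E[V_{1}^{2}]<\infty$. With $m=\lfloor\sqrt{k}\rfloor$, define
\[
D_{k}=\left|\left(\bar{X}_{k-1}+K_{k}\right)\setminus
\{\bar{X}_{j}:k-m\le j<k+m\}\right|,\qquad Z_{n}=D_{1}+\cdots+D_{n}.
\]
A point of $A_{n}\setminus R_{n}$ that is not counted in $Z_{n}$ equals
$\bar{X}_{j}$ with $j=0$ or $n<j<n+\lfloor\sqrt{n}\rfloor$. Therefore
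$|A_{n}\setminus R_{n}|\le Z_{n}+\sqrt{n}$, and it suffices to bound $Z_{n}$.

Condition on $w_{k}$ and let $y\in K_{k}$. The processes
$(\bar{X}_{k-1}-\bar{X}_{k-1-j})_{0\le j<m}$ and
$(\bar{X}_{k+j}-\bar{X}_{k})_{0\le j<m}$ are independent copies of
$(\bar{X}_{j})_{0\le j<m}$. So the point $\bar{X}_{k-1}+y$ is counted in $D_{k}$
with probability $\PP(\tau_{-y}\ge m)\PP(\tau_{z}\ge m)$, where
$z=y-\bar{w}_{k}$. As $K_{k}$ is connected and contains $0$ and $\bar{w}_{k}$,
both $\|y\|$ and $\|z\|$ are at most $V_{k}$. For $k\ge4$, Lemma \ref{hitting}
gives
\[
\E D_{k}\le\E\left[V_{1}\min\left(1,\frac{C_{0}V_{1}}{\log m}\right)^{2}\right]
\le\frac{C_{0}}{\log m}\,
\E\left[V_{1}^{2}\min\left(1,\frac{C_{0}V_{1}}{\log m}\right)\right].
\]
The last expectation tends to $0$ by dominated convergence. Hence
$\E D_{k}=o(1/\log k)$ and $\E Z_{n}=o(n/\log n)$.

The variable $D_{k}$ is at most $V_{k}$ and depends only on the $w_{j}$ with
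$|j-k|<\sqrt{k}$. Thus $\operatorname{Var}Z_{n}=O(n^{3/2})$, and by Chebyshev's
inequality $\PP(Z_{n}>\E Z_{n}+n^{7/8})=O(n^{-1/4})$. The Borel--Cantelli lemma
gives $Z_{n}=o(n/\log n)$ almost surely along the powers of $2$. Since $Z_{n}$
is non-decreasing, the same holds along all $n$.
\end{proof}

\subsection{Writing a configuration on a cluster}

Fix a constant $C$, depending only on $F$ and $S$, such that
$l_{S}(e_{1}),l_{S}(e_{2})\le C/2$ and $l_{S}(f)\le CL^{2}$ for all $L$ and all
$f\in F^{Q_{L}}$. Such a constant exists because $f$ can be written by sweeping
$Q_{L}$ row by row. Let $d_{H}(f,f')$ be the number of sites where the
configurations $f$ and $f'$ differ.

\begin{lemma}\label{tour}
Let $A$ be an $L$-cluster consisting of $N$ boxes.
\begin{description}
\item[(i)] The corners of these boxes can be ordered as $x_{1},\ldots,x_{N}$ so
that for all configurations $f_{1},\ldots,f_{N}$, whatever their supports,
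\[
l_{S}\Big(\prod_{i=1}^{N}x_{i}f_{i}x_{i}^{-1}\Big)\le
\sum_{i=1}^{N}l_{S}(f_{i})+\frac{C|A|}{L}.
\]
\item[(ii)] For $f,f'\in F^{A}$ we have
$|l_{S}(f)-l_{S}(f')|\le CL^{2}d_{H}(f,f')+C|A|/L$.
\end{description}
\end{lemma}

\begin{proof}
Join two corners when they differ by $\pm Le_{1}$ or $\pm Le_{2}$, and walk from
$0$ around a spanning tree of the resulting connected graph. This expresses the
identity as a product of $2(N-1)$ translations, of total word length at most
$CLN=C|A|/L$. Order the corners by their first visits, and insert the factor
$f_{i}$ at the first visit to $x_{i}$. The product becomes
$\prod_{i}x_{i}f_{i}x_{i}^{-1}$, which proves (i).

For (ii), write $f^{-1}f'=\prod_{i}x_{i}f_{i}x_{i}^{-1}$ with
$f_{i}\in F^{Q_{L}}$. At most $d_{H}(f,f')$ of the $f_{i}$ are non-trivial, so
(ii) follows from (i) and the triangle inequality.
\end{proof}

\subsection{A covering lemma}

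Let $U_{A}$ be a uniform random element of $F^{A}$, and define
\[
h(A)=\E\left[l_{S}(U_{A})\right],\qquad\alpha_{L}=\frac{h(Q_{L})}{L^{2}},
\qquad\alpha=\liminf_{L\to\infty}\alpha_{L}.
\]
This is the constant of Theorem \ref{main}. Clearly $\alpha\le C$. Also
$\alpha>0$, since each generator changes a bounded number of lamps, while on
average $U_{A}$ has at least $|A|/2$ non-trivial lamps.

\begin{lemma}[Covering lemma]\label{covering}
For every $L$-cluster $A$ and every $t\in(0,1)$,
\[
\frac{\alpha-e^{-t}\alpha_{L}-C/L}{t}\le\frac{h(A)}{|A|}\le\alpha_{L}+\frac{C}{L}.
\]
\end{lemma}

\begin{proof}
Suppose that an $L$-cluster $B$ is a union of sets $x_{i}+B_{i}$, possibly
overlapping, where the $x_{i}$ are distinct corners of boxes of $B$. Take the
configurations $U_{B_{i}}$ independent. Then
$\prod_{i}x_{i}U_{B_{i}}x_{i}^{-1}$, in any fixed order, is uniform on $F^{B}$.
Indeed, its values at different sites of $B$ are independent, and each is a
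non-empty product of independent uniform elements of $F$. Lemma \ref{tour}(i),
with trivial configurations at the unused corners, gives
\begin{equation}\label{eq:subadd}
h(B)\le\sum_{i}h(B_{i})+C|B|/L.
\end{equation}
Covering $B=A$ by its boxes, we obtain the upper bound.

For the lower bound, let $N=|A|/L^{2}$ and take $B=Q_{kL}$ with $k$ large.
Select each translate $x+A\subset B$, $x\in L\Z^{2}$, independently with
probability $t/N$. The expected number of selected translates is at most
$k^{2}t/N$. For fixed $A$, all but $O(k)$ of the $k^{2}$ boxes of $B$ lie in
exactly $N$ of the available translates, and each such box stays uncovered with
probability $(1-t/N)^{N}\le e^{-t}$. Apply (\ref{eq:subadd}) to the cover of $B$
by the selected translates and the uncovered boxes. The corners involved are
distinct, because $x+A$ contains $x+Q_{L}$. Averaging over the selection, we get
\[
h(Q_{kL})\le\frac{k^{2}t}{N}\,h(A)+\left(e^{-t}k^{2}+O(k)\right)h(Q_{L})+Ck^{2}L.
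\]
Divide by $k^{2}L^{2}$ and let $k\to\infty$. This gives
$\alpha\le t\,h(A)/|A|+e^{-t}\alpha_{L}+C/L$.
\end{proof}

\begin{corollary}\label{concentration}
For every $\epsilon>0$ there are $L\ge C/\epsilon$ and $b>0$ such that every
$L$-cluster $A$ satisfies
\[
\PP\left(\big|l_{S}(U_{A})-\alpha|A|\big|>3\epsilon|A|\right)\le2e^{-b|A|}.
\]
\end{corollary}

\begin{proof}
Choose $t\in(0,1)$ with $\alpha(1-e^{-t})/t>\alpha-\epsilon$. Along a sequence
$L\to\infty$ for which $\alpha_{L}\to\alpha$, the two bounds in Lemma
\ref{covering} tend to $\alpha(1-e^{-t})/t$ and to $\alpha$. So we can fix
$L\ge C/\epsilon$ such that $\big|h(A)-\alpha|A|\big|\le\epsilon|A|$ for all
$L$-clusters $A$.

For $f\in F^{A}$ put
\[
\lambda(f)=\min_{f'\in F^{A}}\left(l_{S}(f')+CL^{2}d_{H}(f,f')\right).
\]
Changing one lamp changes $\lambda$ by at most $CL^{2}$. By (\ref{eq:mcd}),
$\lambda(U_{A})$ is within $\epsilon|A|$ of its mean outside an event of
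probability at most $2e^{-b|A|}$, where $b=2\epsilon^{2}/(CL^{2})^{2}$. By Lemma
\ref{tour}(ii) we have $0\le l_{S}-\lambda\le\epsilon|A|$ on $F^{A}$. Hence
outside the same event $l_{S}(U_{A})$ is within $2\epsilon|A|$ of its mean
$h(A)$.
\end{proof}

\subsection{Walk-switch random walks on \texorpdfstring{$\Z^{2}\wr F$}{the wreath product}}

\begin{proof}[Proof of Theorem \ref{main} for walk-switch measures]
Fix $\epsilon>0$, take $L$ and $b$ from Corollary \ref{concentration}, and
define $A_{n}$ with this $L$. By (\ref{eq:range}), Lemma \ref{sausage} and the
law of the iterated logarithm, almost every sequence $(w_{k})$ satisfies
\begin{equation}\label{eq:typical}
|A_{n}|\sim|R_{n}|\sim2\pi\sqrt{\det\Sigma}\,\frac{n}{\log n}
\quad\mbox{and}\quad\|\bar{X}_{n}\|=o(|A_{n}|).
\end{equation}
Condition on such a sequence. The sets $R_{n}\subset A_{n}$ are then
deterministic.

For $x\in R_{n}$, the value $\Phi_{n}(x)$ is a product of deterministic elements
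of $F$ and of the variables $u_{k}(0)$ with $k\le n$ and $\bar{X}_{k}=x$. There
is at least one such variable, each occurs once, and different sites involve
different variables. So the restriction of $\Phi_{n}$ to $R_{n}$ is uniform.
Extend this restriction by new independent uniform values on
$A_{n}\setminus R_{n}$, and call the result $\Psi_{n}$. Then $\Psi_{n}$ is
uniform on $F^{A_{n}}$. Since $\sum_{n}e^{-b|A_{n}|}<\infty$, Corollary
\ref{concentration} and the Borel--Cantelli lemma show that almost surely, for
all large $n$,
\[
\big|l_{S}(\Psi_{n})-\alpha|A_{n}|\big|\le3\epsilon|A_{n}|.
\]
The configurations $\Phi_{n}$ and $\Psi_{n}$ lie in $F^{A_{n}}$ and agree on
$R_{n}$. By Lemma \ref{tour}(ii) and (\ref{eq:typical}),
\[
|l_{S}(X_{n})-l_{S}(\Psi_{n})|\le C\|\bar{X}_{n}\|+CL^{2}|A_{n}\setminus R_{n}|
+\epsilon|A_{n}|=(\epsilon+o(1))|A_{n}|.
\]
Therefore $\limsup_{n}\big|l_{S}(X_{n})/|R_{n}|-\alpha\big|\le4\epsilon$ almost
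surely. Letting $\epsilon\to0$ along a sequence and using (\ref{eq:range}), we
obtain (\ref{eq:main}).
\end{proof}

\section{General measures and the end of the proof}\label{sec:general}

We reduce to walk-switch measures by the standard device of observing the walk
at random times. Let $\mu$ be centered with finite second moment. Let
$(g_{i},\xi_{i})$ be i.i.d. pairs, where $g_{i}$ has law $\mu$ and
$\xi_{i}\in\{0,1\}$ has mean $a>0$. The mark $\xi_{i}$ may depend on $g_{i}$.
Let $T_{1}<T_{2}<\cdots$ be the times $i$ with $\xi_{i}=1$, and put $T_{0}=0$.
These times cut the sequence of pairs into i.i.d. blocks, so $Y_{k}=X_{T_{k}}$
is again a random walk on $G$. We call its step distribution the \emph{induced
measure}.

\begin{lemma}\label{induced}
The induced measure is centered and has finite second moment. If (\ref{eq:main})
holds for the induced measure, then it holds for $\mu$.
\end{lemma}

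\begin{proof}
Put $M_{k}=\sum_{T_{k-1}<i\le T_{k}}l_{S}(g_{i})$. The event $\{T_{1}\ge i\}$
has probability $(1-a)^{i-1}$ and depends only on the first $i-1$ pairs. Hence
the series
\[
M_{1}=\sum_{i\ge1}l_{S}(g_{i})\mathbf{1}_{\{T_{1}\ge i\}}\quad\mbox{and}\quad
\bar{Y}_{1}=\sum_{i\ge1}\bar{g}_{i}\mathbf{1}_{\{T_{1}\ge i\}}
\]
converge absolutely in $L^{2}$, and the terms of the second are centered and
uncorrelated. It follows that $l_{S}(Y_{1})\le M_{1}$ is square integrable, and
that $\bar{Y}_{1}$ has mean zero and covariance matrix $\Sigma/a$.

The $M_{k}$ are i.i.d. and square integrable, so $M_{k}=o(\sqrt{k})$ almost
surely. Given $n$, define $k$ by $T_{k-1}<n\le T_{k}$. Then $k\sim an$ almost
surely, and $|l_{S}(X_{n})-l_{S}(Y_{k})|\le M_{k}$. If (\ref{eq:main}) holds for
the induced measure, then almost surely
\[
l_{S}(X_{n})\sim2\pi\alpha\sqrt{\det(\Sigma/a)}\,\frac{an}{\log n}
=2\pi\alpha\sqrt{\det\Sigma}\,\frac{n}{\log n}.\qedhere
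\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Lemma \ref{induced} twice.

\textbf{Reduction to full support.} Let the marks be fair coins independent of
the walk. The induced measure is $\sum_{j\ge1}2^{-j}\mu^{*j}$, and its support
is $G$ because $\mu$ is non-degenerate. So we may assume that the support of
$\mu$ is $G$.

\textbf{Reduction to a walk-switch measure.} For small $a>0$ we can now write
$\mu=a\eta+(1-a)\mu'$, where $\mu'$ is a probability measure with support $G$.
Take marks of mean $a$, and sample $g_{i}$ from $\eta$ if $\xi_{i}=1$ and from
$\mu'$ otherwise. The induced measure is
\[
\nu*\eta,\qquad\mbox{where }\nu=\sum_{j\ge0}a(1-a)^{j}(\mu')^{*j}.
\]
The support of $\nu$ is $G$. By Lemma \ref{induced}, $\nu*\eta$ is centered with
finite second moment. The same is then true of $\nu$, because $\eta$ is carried
by the finite group $F^{\{0\}}$. Thus $\nu*\eta$ is a walk-switch measure. By
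Section \ref{sec:ws} it satisfies (\ref{eq:main}), and by Lemma \ref{induced} so
does $\mu$.
\end{proof}

\begin{remark}
The convergence in (\ref{eq:main}) also holds in $L^{1}$, and consequently
$l_{S}(X_{n})/\E[l_{S}(X_{n})]\to1$ almost surely. To see this, it is enough to
show that the variables $\max_{j\le n}l_{S}(X_{j})/(n/\log n)$ are uniformly
integrable. For a walk-switch measure, take $L=1$. Lemma \ref{tour}(ii) and the
connectedness of $A_{n}$ give $\max_{j\le n}l_{S}(X_{j})\le3C|A_{n}|$, and
$|A_{n}|/(n/\log n)$ converges in $L^{1}$ by (\ref{eq:range}), Lemma
\ref{sausage} and Scheff\'{e}'s lemma. Uniform integrability passes from an
induced measure to $\mu$, because
$\max_{j\le n}l_{S}(X_{j})\le\max_{k\le n}l_{S}(Y_{k})+\max_{k\le n}M_{k}$ and
the last term has $L^{2}$-norm $O(\sqrt{n})$.
\end{remark}

\end{document}
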